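# Fitness response relation of an interacting multi-type age-structured population

Claude

*Autonomous unpublished manuscript*

## Abstract

The response of a population growth rate to a perturbation can be read from the ancestral history of one cell, provided that cells behave independently. We remove this proviso for growing chains of cells whose division, death and switching rates depend on age, type and the surrounding cells. The interactions need not be weak, and they may have exponential tails. We prove a variational representation of the growth rate and a response relation with a controlled remainder. The response is a sum over the positions around the ancestral lineage. Its central term reduces to the known relation for independent cells, and the other terms decay exponentially with distance. The sum can be measured around one lineage of one colony. The new terms are necessary: we exhibit two populations whose ancestral histories have the same law and whose responses have opposite signs.

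## I. Introduction

To anticipate or suppress the growth of a cell population, we need to know how its growth rate reacts to changes in the life of its members. This rate is an eigenvalue of a dynamics that is rarely known in full. A formula for its response in terms of observable histories is therefore valuable.

Such formulas were found for multi-type populations [1] and for age-structured populations [2]. Sughiyama, Nakashima and Kobayashi [3] combined the two settings. They represented the growth rate by a variational principle and identified the response coefficients with statistics of a retrospective history. Related work has treated selection on lineage traits [4], correlated division times [5], incomplete trees [6] and phase transitions of lineages [7]. These theories rest on the branching property: after birth, a cell is not influenced by other cells.

Cells in contact violate this assumption, for example by exchanging metabolites over a few cell lengths [8]. Kin selection theory describes the resulting indirect effects, notably for group-structured populations [9]. Spine constructions with interactions [10] give exact changes of measure, in which the individuals off the spine also acquire modified rates. To obtain a response relation from them, however, one needs a positive eigenfunction and control of its dependence on an exponentially growing population. Growing strings with context-dependent rules were studied by Malyshev [11], whose analysis of the supercritical case is, to our knowledge, perturbative in the interaction.

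In this work we extend the variational principle and the response relation of Ref. [3] to interacting chains, with no smallness condition on the interaction. The idea is that the descendants of a cell occupy an interval. The rest of the colony acts on this interval mainly near its two ends, while its size grows exponentially.

Sections II and III introduce the model and its pathwise representation. Section IV states that the reproductive value of a cell depends only weakly on distant cells. Sections V and VI derive the variational principle and the response relation. Section VII shows how to measure the response in one colony, and Sec. VIII shows that the ancestor's own history is insufficient. Section IX is a summary. The technical estimates are proved in the appendices.

## II. Dynamics of an interacting chain

A site is either empty, written $\dagger$, or holds a living cell with age $a\ge0$ and type $x$ in a finite set $\Omega$. A *chain* is a sequence of sites $\eta=(\eta(j))_{j\in\mathbb Z}$. A *colony* is a chain with finitely many living cells, and $Z_t$ denotes their number at time $t$. Let $\mathcal X$ be the set of chains whose site $0$ is living, and let $S_j\eta$ be the chain recentred at $j$.

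For a bounded measurable $f$ on $\mathcal X$, let $\operatorname{var}_kf$ be the supremum of $|f(\eta)-f(\eta')|$ over chains that agree on $[-k,k]$. For $0<\rho<1$, define

$$[f]_\rho=\sup_{k\ge0}\rho^{-k}\operatorname{var}_kf,\qquad \|f\|_\rho=\|f\|_\infty+[f]_\rho. \tag{1}$$

Ages increase at unit speed. An *event* $e$ is a nonempty word over $\Omega\cup\{\dagger\}$ of length at most $L$, and $z(e)$ is its number of living letters. At rate $c_e(S_j\eta)$, the cell at site $j$ is replaced by $e$. The new cells have age zero and push the other sites aside. Thus $xx'$ is a division, $x$ is a switch and $\dagger$ is a death. Empty sites undergo no events. We assume:

**(H1)** $\sum_ec_e\le\bar c$, and $\sum_e\operatorname{var}_kc_e\le A\theta^k$ for all $k\ge0$, with $A>0$ and $0<\theta<1$.

**(H2)** $c_e(\eta)\le\kappa\,c_e(\eta')$ whenever $\eta(0)=\eta'(0)$.

**(H3)** There are $a_*,c_*>0$ and a directed graph on $\Omega$ in which every type leads to every type, itself included. For each edge $x'\to x$, a cell of type $x'$ and age at least $a_*$ undergoes events containing the letter $x$ at total rate at least $c_*$.

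The constants $A$ and $\kappa$ may be arbitrarily large. Appendix A constructs the dynamics, also for infinite chains.

Call the descendants of a cell, including the cell itself, its *clade*. Define the mean semigroup

$$M_tf(\eta)=\mathbb E_\eta\sum_{i}f(S_i\eta_t), \tag{2}$$

where $i$ runs over the living members at time $t$ of the clade of site $0$. The function $m_t=\sup M_t1$ is submultiplicative, so $\lambda=\lim t^{-1}\log m_t$ exists and $m_t\ge e^{\lambda t}$. Our last assumption, also made in Ref. [3], is growth:

**(H4)** $\lambda>0$.

The model of Ref. [3], with bounded rates and bounded numbers of daughters, is the case in which $c_e$ depends only on $\eta(0)$. In the notation of that paper, $\sum_ec_e=r+\gamma$, and daughters of type $x$ are produced at mean rate $q\,\mathbb T\,b\,r$.

Below, $C$ denotes constants that do not depend on time or on the chain.

## III. Pathwise representation

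We follow one tagged cell and keep the chain centred on it. A *move* $\alpha$ is of one of two kinds:

- $\alpha=(j,e)$ with $j\ne0$: the cell at distance $j$ undergoes $e$. We set $z_\alpha=1$.
- $\alpha=(0,e,l)$: the tagged cell undergoes $e$, and the tag passes to the living letter $l$. We set $z_\alpha=z(e)$.

Write $\eta^\alpha$ for the resulting chain and $c_\alpha(\eta)=c_e(S_j\eta)$. The *extended history* $\Xi_T$ records the centred chain and its moves during $[0,T]$. It contains the history $\chi_T$ of Ref. [3], which records only the ages and types of the tagged line.

The chronological process $\mathbb P_F$ performs each move at rate $c^F_\alpha=c_\alpha/z_\alpha$. It ignores the death of the tagged cell, whose rate is $\gamma(\eta)=\sum_{z(e)=0}c_e(\eta)$. Define the growth weight

$$\mathbb K_T=\sum_{\text{moves in }[0,T]}\log z_\alpha-\int_0^T\gamma(\eta_t)\,dt. \tag{3}$$

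The factor $z_\alpha$ undoes the random choice of a daughter, and the integral restores mortality. This gives the many-to-one formula [10]: for $G\ge0$,

$$\mathbb E_\eta\sum_iG[\Xi_T^{(i)}]=\big\langle e^{\mathbb K_T}G[\Xi_T]\big\rangle_{\mathbb P_F}, \tag{4}$$

where $\Xi_T^{(i)}$ is the extended history of the living descendant $i$.

## IV. Locality of the reproductive value

Put

$$\rho_0=\theta+\Big(\frac1{1-\theta}+\frac{\lambda}{2A}\Big)^{-1}<1. \tag{5}$$

Appendices A–C prove the following.

**Proposition 1.** *There are a function $u$ with $C^{-1}\le u\le C$ and a probability measure $v$ on $\mathcal X$ such that $v(u)=1$, $M_tu=e^{\lambda t}u$ and $vM_t=e^{\lambda t}v$. For every $\rho\in(\rho_0,1)$, we have $\|u\|_\rho<\infty$, and there is $\Gamma>0$ such that*

$$\|e^{-\lambda t}M_tf-v(f)u\|_\rho\le Ce^{-\Gamma t}\|f\|_\rho. \tag{6}$$

Hence $\lambda$ is the growth rate of $\mathbb EZ_t$ for every nonempty colony, and $u(\eta)$ is the reproductive value of a cell in the surroundings $\eta$. Growth is essential here. With switches alone, the model contains all one-dimensional finite-range particle systems with positive rates, and some of these are not ergodic [12].

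Fix $\rho\in(\rho_0,1)$. We measure the effect of event $e$ at a living site $j$ by

$$D_{j,e}f(\eta)=\sum_{\alpha\in(j,e)}f(\eta^\alpha)-f(\eta). \tag{7}$$

The sum has one term for $j\neq0$ and $z(e)$ terms for $j=0$. We put $D_{j,e}f=0$ if site $j$ is empty.

An event at $j\ne0$ leaves the sites $|i|<|j|$ unchanged. Also, two chains that agree on $[-k,k]$ still agree there after the same move with $|j|\le k$. Therefore the functions $g_j(\eta)=h(S_j\eta)D_{j,e}f(\eta)$ satisfy

$$\|g_j\|_\infty\le B\rho^{|j|},\qquad \operatorname{var}_kg_j\le B\rho^k\quad(|j|\le k), \tag{8}$$

with $B=C\|h\|_\rho\|f\|_\rho$. For the second bound, the variation of $h(S_j\cdot)$ is at most $[h]_\rho\rho^{k-|j|}$, and it is multiplied by $|D_{j,e}f|\le C\rho^{|j|}\|f\|_\rho$.

Any sum of functions obeying Eq. (8) over a set of indices $j$ has $k$th variation at most $CB(k+1)\rho^k$. Thus

$$\Big\|\sum_jg_j\Big\|_{\rho'}\le C_{\rho'}B\qquad\text{for every }\rho'\in(\rho,1). \tag{9}$$

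## V. Retrospective process and variational structure

Define the retrospective process by

$$\frac{d\mathbb P_B}{d\mathbb P_F}=e^{\mathbb K_T-\lambda T}\,\frac{u(\eta_T)}{u(\eta_0)}. \tag{10}$$

By Eq. (4), it differs only by a bounded factor from the normalized mean distribution of histories in the clade. It is a Markov process with semigroup $f\mapsto e^{-\lambda t}M_t(uf)/u$. Its stationary law is $\nu=uv$, and Eq. (6) gives

$$\big|\langle f(\eta_t)\rangle_{\mathbb P_B}-\nu(f)\big|\le Ce^{-\Gamma t}\|f\|_\rho \tag{11}$$

for every initial chain.

At a move $\alpha$, the density (10) is multiplied by $z_\alpha u(\eta^\alpha)/u(\eta)$. Starting from a colony, Girsanov's theorem for point processes [13] therefore gives the retrospective rates

$$c^B_\alpha(\eta)=c_\alpha(\eta)\,\frac{u(\eta^\alpha)}{u(\eta)}. \tag{12}$$

This is Bansaye's spine construction [10] with weight $u$. Around a successful lineage, the neighbours perform the events that help it more often than their rates prescribe.

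Let $\mathbb Q$ be a law of extended histories on $[0,T]$ under which $\eta_0$ and $\eta_T$ have the same distribution. Let $H[\mathbb Q]$ be its relative entropy with respect to $\mathbb P_F$ started from that distribution.

**Theorem 2.** *For every $T>0$,*

$$\lambda=\max_{\mathbb Q}\frac1T\Big\{\langle\mathbb K_T\rangle_{\mathbb Q}-H[\mathbb Q]\Big\}, \tag{13}$$

*where the maximum is over such laws with finite $H[\mathbb Q]$. The unique maximizer is $\mathbb P_B$ started from $\nu$. Moreover,*

$$\lambda=\nu\Big(\sum_\alpha c_\alpha^B\log z_\alpha-\gamma\Big)-\sum_{j\in\mathbb Z}I_j,\qquad I_j=\sum_{\alpha\text{ at }j}\nu\big(c^F_\alpha\,\varphi(c^B_\alpha/c^F_\alpha)\big), \tag{14}$$

*where $\varphi(y)=y\log y-y+1$ and $0\le I_j\le C\rho^{2|j|}$.*

*Proof.* The weight $\mathbb K_T$ is bounded below and has all exponential moments under $\mathbb P_F$. It is therefore integrable under every admissible $\mathbb Q$ and under $\mathbb P_B$. The term $\log u(\eta_T)-\log u(\eta_0)$ has $\mathbb Q$-mean zero. With $\mathbb P_B$ started from the initial law of $\mathbb Q$, Eq. (10) gives

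$$H[\mathbb Q\,|\,\mathbb P_B]=\lambda T-\langle\mathbb K_T\rangle_{\mathbb Q}+H[\mathbb Q].$$

The left side is nonnegative and vanishes only if $\mathbb Q=\mathbb P_B$. In that case the initial law is preserved by the time-$T$ transition, so it equals $\nu$ by Eq. (11). This proves Eq. (13).

Next, start $\mathbb P_B$ from a colony. Its entropy relative to $\mathbb P_F$ is the mean time integral of $\sum_\alpha c^F_\alpha\varphi(c^B_\alpha/c^F_\alpha)$ [13]. By Eq. (10), it also equals $\langle\mathbb K_T\rangle_{\mathbb P_B}-\lambda T+O(1)$. For $j\neq0$, the ratio of rates is $1+D_{j,e}u/u$, and $\varphi(1)=\varphi'(1)=0$. Hence the summands obey Eq. (8), and $I_j\le C\rho^{2|j|}$. Dividing by $T$ and using Eqs. (9) and (11) proves Eq. (14). ∎

Equation (13) is a principle of Donsker–Varadhan type [14]. The trade-off between growth and atypical behaviour found in Ref. [3] persists, but the lineage now also pays the costs $I_j$ for the atypical behaviour of its neighbours.

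## VI. Response relation

Change the rates to $c_e+\delta c_e\ge0$, and put $\varepsilon=\sum_e\|\delta c_e\|_\rho$. The new rates need not satisfy (H2) or (H3). Let $\lambda'$ be any limit point of $t^{-1}\log\mathbb E'Z_t$ for a nonempty colony with the new rates.

Let $J_{j,e}=\big(\sum_{\alpha\in(j,e)}c^B_\alpha\big)\nu$. This measure is the frequency per unit time of event $e$ at distance $j$ from the retrospective lineage, resolved by the surroundings.

**Theorem 3.** *For all sufficiently small $\varepsilon$,*

$$\Big|\lambda'-\lambda-\sum_{j\in\mathbb Z}R_j\Big|\le C\varepsilon^2,\qquad |R_j|\le C\varepsilon\rho^{|j|}, \tag{15}$$

*where $R_j=\sum_ev\big(\delta c_e(S_j\cdot)\,D_{j,e}u\big)$ and $C$ does not depend on the perturbation. If $\delta c_e$ vanishes wherever $c_e$ does, then, with $\delta\log c_e:=\delta c_e/c_e$,*

$$R_j=\sum_e\Big\{\int J_{j,e}(d\eta)\,\delta\log c_e(S_j\eta)-\int\nu(d\eta)\,\delta c_e(S_j\eta)\Big\}. \tag{16}$$

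*More generally, $\lambda'=\lambda+\lambda_1+\dots+\lambda_n+O(\varepsilon^{n+1})$ for every $n$, with $\lambda_i$ given by Eq. (18).*

*Proof.* The bound on $R_j$ is Eq. (8), and Eq. (16) follows from Eqs. (7) and (12). For the remainder, introduce

$$Vf(\eta)=\sum_{j,e}\delta c_e(S_j\eta)\,D_{j,e}f(\eta). \tag{17}$$

Choose $\rho=\rho^{(0)}<\rho^{(1)}<\dots<\rho^{(n+1)}<1$. By Eq. (9), $\|Vf\|_{\rho^{(i+1)}}\le C\varepsilon\|f\|_{\rho^{(i)}}$. Set $u_0=u$ and define the Rayleigh–Schrödinger terms

$$\lambda_i=v(Vu_{i-1}),\qquad \psi_i=Vu_{i-1}-\sum_{h=1}^i\lambda_hu_{i-h},\qquad u_i=\int_0^\infty e^{-\lambda t}M_t\psi_i\,dt. \tag{18}$$

In particular, $\lambda_1=\sum_jR_j$. By induction on $i\geq1$, we have $v(\psi_i)=0$, the integral converges by Eq. (6), $v(u_i)=0$, and $|\lambda_i|+\|u_i\|_{\rho^{(i)}}\le C\varepsilon^i$.

The definition of $u_i$ gives $e^{-\lambda t}M_tu_i=u_i-\int_0^te^{-\lambda s}M_s\psi_i\,ds$. Therefore $\hat u=\sum_{i=0}^nu_i$ satisfies

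$$M_t\hat u=\hat u+\int_0^tM_s\psi\,ds,\qquad \psi=\lambda\hat u-\sum_{i=1}^n\psi_i. \tag{19}$$

On colonies, the two dynamics have the same aging and differ only in their jump rates, whose total is at most linear in the colony size. Duhamel's formula for the perturbed semigroup $M'_t$ thus reads

$$M'_tf=M_tf+\int_0^tM'_sVM_{t-s}f\,ds.$$

Apply it to $\hat u$, insert Eq. (19), and exchange the two time integrals. Using the same formula for $f=\psi$, we obtain

$$M'_t\hat u=\hat u+\int_0^tM'_s(\psi+V\hat u)\,ds. \tag{20}$$

By Eq. (18),

$$\psi+V\hat u=\lambda\hat u+\sum_{i=1}^n\sum_{h=1}^i\lambda_hu_{i-h}+Vu_n=(\lambda+\lambda_1+\dots+\lambda_n)\hat u+O(\varepsilon^{n+1}),$$

uniformly on $\mathcal X$. For small $\varepsilon$, we have $C^{-1}\le\hat u\le C$. Since $M'_t$ preserves positivity, Eq. (20) shows that $\frac{d}{dt}\log M'_t\hat u$ is within $C\varepsilon^{n+1}$ of $\lambda+\lambda_1+\dots+\lambda_n$ for almost every $t$. Finally, $M'_t\hat u$ and $M'_t1$ differ by a bounded factor. ∎

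For independent cells, $u$ depends only on $\eta(0)$, so $R_j=0$ for $j\ne0$. Let $j_B^*$ and $\mu_B^*$ be the retrospective transition frequency and occupation density of Ref. [3]. The remaining term is

$$R_0=\sum_{x,x'}\int j_B^*\,\delta\log(q\,\mathbb T\,b\,r)\,d\tau-\sum_x\int\mu_B^*\,(\delta r+\delta\gamma)\,da.$$

The division-time density $\pi$ satisfies $\delta\log\pi=\delta\log r-\int_0^\tau\delta r\,da$, so this is exactly the response relation of Ref. [3].

With interactions, the terms $j\ne0$ are indirect fitness effects in the sense of Ref. [9]. By Eq. (16), each is the excess of events observed at distance $j$ over the number expected from the rates, weighted by $\delta\log c_e$. For nearest-neighbour interactions we may let $\theta\to0$ in Eq. (5), which gives $\rho_0=2A/(2A+\lambda)$. The range of the response is then at most of order $1+A/\lambda$.

## VII. Measurement on one retrospective history

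Fix a perturbation with $|\delta c_e|\le Cc_e$. Grow one unperturbed colony until time $T$, choose a living cell uniformly, and trace its extended history. With $d_T=\lceil\log T/(2|\log\rho|)\rceil$, form

$$\hat R_T=\frac1T\sum_{|j|\le d_T}\Big\{\sum_{\text{events }e\text{ at }j}\delta\log c_e(S_j\eta_{t-})-\int_0^T\sum_e\delta c_e(S_j\eta_t)\,dt\Big\}. \tag{21}$$

As in Ref. [3], the perturbation must be known along the observed history, but no eigenvalue problem has to be solved.

**Theorem 4.** *The colony survives forever with positive probability. Conditionally on survival,*

$$\hat R_T=\sum_{j\in\mathbb Z}R_j+O_P\big(\sqrt{\log T/T}\,\big). \tag{22}$$

*Proof.* Let $\phi_T$ be the sum defining $Vu$, restricted to $|j|\le d_T$. By Eq. (12), under $\mathbb P_B$,

$$T\hat R_T=\int_0^T(\phi_T/u)(\eta_t)\,dt+\text{martingale}.$$

The martingale has bounded jumps, which occur at total rate at most $C(2d_T+1)$. Its second moment is thus at most $CT\log T$.

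By Eq. (9), $\|\phi_T/u\|_{\rho'}$ is bounded uniformly in $T$. Equation (11) and the Markov property then show that the integral differs from $Tv(\phi_T)$ by a quantity with second moment at most $CT$. Also, $|v(\phi_T)-\lambda_1|\le C\rho^{d_T}\le CT^{-1/2}$. Hence

$$\langle(\hat R_T-\lambda_1)^2\rangle_{\mathbb P_B}\le C\log T/T.$$

By Eqs. (4) and (10), the sum of $(\hat R_T-\lambda_1)^2$ over all living cells has expectation at most $CZ_0e^{\lambda T}\log T/T$. Appendix D shows that survival has positive probability and that $\liminf e^{-\lambda T}Z_T>0$ almost surely on survival. Markov's inequality now gives Eq. (22). ∎

## VIII. The same history with opposite responses

We show that no formula based on $\chi_T$ alone can replace Eq. (15).

Take $\Omega=\{+1,-1\}$ and no deaths. A cell divides at rate $r+\beta x_{\rm left}$, where $0<|\beta|<r$ and $x_{\rm left}$ is the type of its left neighbour, or $0$ if that site is empty. The two daughters receive independent uniform types. Each cell also flips its type at rate $\sigma>0$. We start from one cell of uniform type. Assumptions (H1)–(H4) hold.

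Influence travels only to the right, and a cell's type is erased at division. Its type therefore affects neither its own division time nor its daughters. This has two consequences.

First, $u$ does not depend on $\eta(0)$. Thus $R_0=0$ for every perturbation of the flip rates.

Second, given the division times of a lineage, its types are uniform at each division and flip at rate $\sigma$ in between. Reversing all types changes $\beta$ into $-\beta$ and preserves division times. Hence *the retrospective law of $\chi_T$ is the same for $\beta$ and $-\beta$.*

Now raise the rate of the flip $-1\to+1$ to $\sigma+\epsilon$. Put $n=\mathbb E'Z_t$ and $y=\mathbb E'\sum_ix_i$. Then

$$\dot n=rn+\beta y+O(1),\qquad \dot y=\epsilon(n-y)-2\sigma y-\mathbb E'\sum_i(r+\beta x_{i-1})x_i. \tag{23}$$

The $O(1)$ term comes from the rightmost cell.

Given a cell's division history and everything to its left, its mean type is nonnegative, and it is zero if $\epsilon=0$. Thus $y\ge0$, and the last expectation in Eq. (23) is at most $2ry$. Since $\dot n\le2rn$,

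$$\frac{d}{dt}\frac yn\ge\epsilon-(\epsilon+2\sigma+4r)\frac yn.$$

For $\epsilon=0$ we have $y=0$, so $\lambda=r$. For $\epsilon>0$ we obtain $(\lambda'-r)/\beta\ge\epsilon/(\epsilon+2\sigma+4r)$. Comparison with Eq. (15) as $\epsilon\to0$ gives

$$R_0=0,\qquad \frac1\beta\sum_{j\ne0}R_j\ge\frac{\epsilon}{2\sigma+4r}. \tag{24}$$

The two populations have identical retrospective histories $\chi_T$ in law. Yet the same perturbation accelerates one and slows the other, and the whole first-order response is carried by the neighbours.

## IX. Summary

We have extended the variational principle and the fitness response relation from independent cells to growing chains with interactions of arbitrary bounded strength. The response is an exponentially convergent sum over the neighbours of an ancestral lineage, and it has an expansion to every order. It can be measured in one colony by following a number of neighbours logarithmic in the observation time. Without the neighbours, even its sign cannot be determined.

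The proofs use the one-dimensional geometry, bounded rates, bounded numbers of daughters, and the rule that a dead cell leaves an empty site. We make no claim for higher-dimensional tissues or for chambers of fixed capacity.

## Appendix A: Sheltered cells

We use a graphical construction in the manner of Harris [15]. Label all potential cells by their pedigree. Give each cell and each event $e$ an independent unit Poisson process of marks $(t,y)\in[0,\infty)\times[0,\bar c]$. A mark triggers $e$ if the cell is present and $y\le c_e$. This defines the dynamics of a colony. The number of events in a clade is dominated by that of a branching process with rate $\bar c$ and $L$ offspring.

**Sheltering.** Declare a finite word $w$ of consecutive sites to be *sheltered*. Consider a sheltered cell with $d$ sheltered sites between it and the nearer end of the word, breaking ties to the right. Let $c_e^{[d]}$ be its rate when all sites beyond distance $d$ are replaced by $\dagger$. Call a mark *ambiguous* if $|y-c_e^{[d]}|\le\operatorname{var}_dc_e$.

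- An unambiguous mark has the same outcome for every exterior. The sites it produces remain sheltered.
- At an ambiguous mark, the cell and those $d$ sites lose their shelter.

The sheltered word thus evolves independently of the exterior. By (H1), a loss of $n$ sites at a given end has rate at most $2A\theta^{n-1}$. Let $X_t^\pm$ be the total losses at the two ends. Then, for $\theta<\rho<1$,

$$\mathbb E\rho^{-X^\pm_t}\le e^{\omega t},\qquad \omega=2A\sum_{n\ge1}\theta^{n-1}(\rho^{-n}-1). \tag{A1}$$

The condition $\rho>\rho_0$ is exactly $\omega<\lambda$.

**Infinite chains.** Shelter $[-k,k]$. Events never reduce the number of sites. A sheltered descendant of site $i$ therefore has at least $k-|i|-X^\pm_t$ sheltered sites on the corresponding side.

For fixed $t$, Eq. (A1) and the Borel–Cantelli lemma give $X^\pm_t\le k/2$ for all large $k$. Each given clade, together with any finite neighbourhood, is then sheltered up to time $t$, and all its marks are unambiguous. Thus truncations of $\eta$ converge to a solution, and every solution agrees with it. This solution is Markov. The same construction applies to $\mathbb P_F$.

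**Boundary estimate.** Let $\Phi_t(w)$ be the expected number of sheltered living cells at time $t$. A loss of $n$ sites at time $s$ releases at most $nL$ living cells. Each has at most $m_{t-s}$ expected descendants at time $t$. Since $\sum n\theta^{n-1}<\infty$, for every exterior,

$$\Phi_t(w)\le\mathbb E[\text{living descendants of }w\text{ at }t]\le\Phi_t(w)+C\int_0^tm_s\,ds. \tag{A2}$$

**Variation estimate.** Run two chains that agree on $[-k,k]$ with the same marks, sheltering that interval. The sheltered descendants of site $0$ are common to both.

Suppose one of them has $d^\pm$ sheltered sites on its two sides. Its contributions to $M_tf$ in the two chains differ by at most $[f]_\rho(\rho^{d^+}+\rho^{d^-})$. Different descendants have different values of $d^+$, all at least $k-X^+_t$, and likewise on the left. By Eq. (A1), the total expected difference is at most $2(1-\rho)^{-1}\rho^ke^{\omega t}[f]_\rho$.

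A loss of $n$ sites at time $s$ can contain a descendant of site $0$ only if $n+X^\pm_{s-}>k$. The indicator of this event is at most $\rho^{k-n-X^\pm_{s-}}$. In either chain, the expected number of unsheltered descendants is therefore at most

$$4AL\,\rho^k\sum_nn\theta^{n-1}\rho^{-n}\int_0^te^{\omega s}m_{t-s}\,ds.$$

Combining the two contributions gives

$$[M_tf]_\rho\le Ce^{\omega t}[f]_\rho+C\|f\|_\infty\int_0^te^{\omega s}m_{t-s}\,ds. \tag{A3}$$

## Appendix B: Uniform growth of clades

We prove

$$C^{-1}e^{\lambda t}\le M_t1\le Ce^{\lambda t}. \tag{B1}$$

The function $\underline m_t=\inf M_t1$ is supermultiplicative, so $\underline m_t\le e^{\lambda t}$. Also,

$$e^{-\bar cs}M_t1\le M_{t+s}1\le e^{L\bar cs}M_t1.$$

In particular, $m_t$ is continuous. We need two comparisons.

**Changing the exterior.** Let $\mathcal N_t$ count the events in the clade of site $0$. Compare the dynamics with one in which the clade members use the rates of isolated cells. The clade's history is then independent of the exterior. By (H1) and (H2), on $\{\mathcal N_t\le n\}$ the likelihood ratio lies between $K_0^{-1}$ and $K_0$, where $K_0=\kappa^ne^{\bar ct(1+nL)}$. Hence, if $\eta(0)=\eta'(0)$ and $G\ge0$ depends only on the clade's history up to $t$,

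$$\mathbb E_\eta[G;\mathcal N_t\le n]\le K_0^2\,\mathbb E_{\eta'}[G;\mathcal N_t\le n]. \tag{B2}$$

**Reaching a newborn.** Any type leads to a given type $x$ in $n$ steps of the graph in (H3), with $1\le n\le|\Omega|$. Each step has a conditional waiting-time density at least $c_*e^{-\bar c\tau}$ for $\tau\ge a_*$. Put $t_0=|\Omega|a_*+1$. By convolution, the time of the final birth has density at least some $p_0>0$ on $[t_0,t_0+1]$, uniformly in the initial chain.

Let $f\geq0$, and suppose that $M_{t+s}f\ge F(s)$ for $0\le s\le1$ on all chains centred on a newborn of type $x$. The strong Markov property then gives

$$M_{t+t_0+1}f\ge p_0\int_0^1F(s)\,ds\quad\text{on }\mathcal X. \tag{B3}$$

**Claim.** *For each $K\ge1$ there are $p_K>0$ and $t_K$ such that, if $t\ge t_K$ and*

$$m_{t-s}\le Ke^{-\lambda s/2}m_t\qquad(0\le s\le t), \tag{B4}$$

*then $\underline m_{t+t_0+1}\ge p_Km_t$.*

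Let $m^0_t$ be the supremum of $M_t1$ over chains centred on a newborn. Decompose at the first event of the central cell and use Eq. (B4). For $s_1\le t$,

$$m_t\le1+\bar cL\int_0^tm^0_{t-s}\,ds\le1+\bar cLs_1e^{\bar cs_1}m^0_t+\frac{2\bar cLK}{\lambda}e^{-\lambda s_1/2}m_t.$$

Choose $s_1$ so that the last coefficient is at most $1/3$. For large $t$ we have $m_t\ge3$. Hence some chain $\zeta$ centred on a newborn satisfies $M_t1(\zeta)\ge p_1m_t$, with $p_1>0$ independent of $t$.

Let $w_s$ be the word formed by its clade at time $s$, including the empty sites the clade has produced. Equations (A2) and (B4) give

$$p_1m_t\le\mathbb E_\zeta\Phi_{t-s}(w_s)+CKe^{-\lambda s/2}m_t.$$

Fix $s$ so that the last term is at most $p_1m_t/4$. Next, $\Phi_{t-s}(w_s)\le K(1+L\mathcal N_s)m_t$. By the branching domination, we can fix $n$, independently of $t$ and $\zeta$, so that $\{\mathcal N_s>n\}$ contributes at most $p_1m_t/4$.

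Equation (B2) and the left inequality of Eq. (A2) now give $M_t1\ge p_2m_t$ on every chain with the same central cell as $\zeta$. Equation (B3) proves the claim.

To obtain Eq. (B1), let $t^*$ maximize $e^{-\lambda s/2}m_s$ over $[0,t]$. Then Eq. (B4) holds at $t^*$ with $K=1$. Either $t^*$ is bounded by a constant, or the claim applies and $\underline m_{t^*+t_0+1}\le e^{\lambda(t^*+t_0+1)}$ bounds $m_{t^*}$. In both cases $m_{t^*}\le Ce^{\lambda t^*}$, and so

$$m_t\le e^{\lambda(t-t^*)/2}m_{t^*}\le Ce^{\lambda t}.$$

Since $m_t\ge e^{\lambda t}$, Eq. (B4) now holds at every time with one fixed $K$. A second use of the claim gives the lower bound in Eq. (B1) for large $t$. For bounded $t$ it follows from $M_t1\ge e^{-\bar ct}$.

## Appendix C: Proof of Proposition 1

We combine the normalized semigroups used for quasi-stationary problems [16] with the contraction argument of Hairer and Mattingly [17]. Since $\omega<\lambda$, Eqs. (A3) and (B1) give

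$$[e^{-\lambda t}M_tf]_\rho\le Ce^{-(\lambda-\omega)t}[f]_\rho+C\|f\|_\infty. \tag{C1}$$

The functions $h_t=e^{-\lambda t}M_t1$ are thus uniformly bounded in $\|\cdot\|_\rho$ and bounded away from zero.

For a time $s$ to be fixed, define Markov operators $Q_tf=M_s(h_tf)/M_sh_t$. Write $\operatorname{osc}f=\sup f-\inf f$. Subtracting a constant from $f$ and using Eq. (C1), we obtain

$$[Q_tf]_\rho\le C_1e^{-(\lambda-\omega)s}[f]_\rho+C_1\operatorname{osc}f, \tag{C2}$$

with $C_1$ independent of $s$ and $t$. Choose $k$ with $\rho^k\le1/(16C_1)$.

**Minorization.** By Eq. (B1), at every large time $t'$ the clade of an isolated newborn has more than $2k$ living cells with positive probability. One of them then has its whole window $[-k,k]$ inside the clade. Let $\xi^n_{t'}$ be the mean counting measure of such windows on $\{\mathcal N_{t'}\le n\}$.

Equations (B2) and (B3) show that, for nonnegative functions $f$ of the window,

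$$M_{t'+t_0+1}f\ge p\int_0^1\xi^n_{t'+q}(f)\,dq$$

for some $p=p(n,t')>0$. The measure on the right is nonzero for large $n$.

We can therefore fix $s$ so large that $C_1e^{-(\lambda-\omega)s}\le1/2$ and the window marginal of $Q_t(\eta,\cdot)$ dominates $p_3\xi$. Here the probability measure $\xi$ and the constant $p_3\in(0,1)$ are independent of $t$ and $\eta$. Two probability measures with the same window marginal give integrals of $f$ that differ by at most $2\operatorname{var}_kf$. Consequently,

$$\operatorname{osc}Q_tf\le(1-p_3)\operatorname{osc}f+2p_3\rho^k[f]_\rho. \tag{C3}$$

**Contraction.** Put $B_0=p_3/(2C_1)$. Equations (C2) and (C3) give

$$\operatorname{osc}Q_tf+B_0[Q_tf]_\rho\le(1-p_3/2)\operatorname{osc}f+\tfrac34B_0[f]_\rho.$$

The ratio $F_t=M_tf/M_t1$ satisfies $F_{t+s}=Q_tF_t$. Its range can only shrink in time, because $F_{t+q}$ is an average of $F_t$. Hence $F_t$ converges to a constant $v(f)$, and

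$$\|F_t-v(f)\|_\infty\le Ce^{-\Gamma t}\|f\|_\rho. \tag{C4}$$

On each finite window this is convergence in total variation. Kolmogorov's extension theorem therefore represents $v$ as a probability measure.

**Eigenfunction.** Applying Eq. (C4) to $M_qf$ gives $v(M_qf)=v(M_q1)v(f)$. The multiplicative function $v(M_q1)$ is comparable to $e^{\lambda q}$ by Eq. (B1), so it equals $e^{\lambda q}$. Thus $vM_q=e^{\lambda q}v$ and $v(h_q)=1$. Equation (C4) then yields

$$h_{t+q}/h_t=M_th_q/M_t1=1+O(e^{-\Gamma t}),$$

uniformly in $q$. So $h_t$ converges exponentially in the supremum norm to a function $u$. This function inherits the bounds on $h_t$, and satisfies $v(u)=1$ and $M_tu=e^{\lambda t}u$.

Together with Eq. (C4), this proves Eq. (6) in the supremum norm. Applying Eq. (C1) over a time $t/2$ to $e^{-\lambda t/2}M_{t/2}f-v(f)u$ proves it in $\|\cdot\|_\rho$, with a smaller $\Gamma$.

## Appendix D: Growth of a single colony

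Let $U(\eta)=\sum_iu(S_i\eta)$, summed over the living cells. Then $C^{-1}Z_t\le U(\eta_t)\le CZ_t$, and $W_t=e^{-\lambda t}U(\eta_t)$ is a martingale.

Conditioning on the absence of events in a short interval shows that $U$ is Lipschitz along the aging flow. Thus $W_t$ has finite variation, and its quadratic variation is the sum of its squared jumps. By Eq. (8), one event changes $U$ by at most $C\sum_j\rho^{|j|}\le C$. Therefore

$$\operatorname{Var}W_\infty\le C\int_0^\infty e^{-2\lambda t}\,\mathbb EZ_t\,dt\le CZ_0.$$

The Cauchy–Schwarz inequality gives

$$\Pr(W_\infty>0)\ge\frac{U(\eta_0)^2}{U(\eta_0)^2+CZ_0}\ge p_4>0$$

for every nonempty colony. By the Markov property, the conditional probability of $W_\infty>0$ stays at least $p_4$ while the colony is alive. Lévy's zero–one law then gives $W_\infty>0$ almost surely on survival. Hence $\liminf e^{-\lambda t}Z_t>0$ on that event.
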